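# A short proof of the Błaszczyk–Shelah theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Błaszczyk and Shelah proved that there is a nowhere dense ultrafilter if and only if some complete, atomless, σ-centered Boolean algebra has no countable atomless regular subalgebra. We give short, elementary proofs of both implications, working with algebras of subsets of a countable set.

## 1. Introduction

A nonprincipal ultrafilter $U$ on $\omega$ is *nowhere dense* if for every $f\colon\omega\to2^\omega$ there is $A\in U$ such that $f[A]$ is nowhere dense (Baumgartner [1]). A subalgebra $C$ of a Boolean algebra $B$ is *regular* if $\sup_C X=1$ implies $\sup_B X=1$ for all $X\subseteq C$. The algebra $B$ is *σ-centered* if $B\setminus\{0\}$ is a union of countably many centered sets, or equivalently of countably many ultrafilters. All our algebras have $0\ne1$.

**Theorem** (Błaszczyk–Shelah [3]). *The following are equivalent.*

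**(a)** *There is a nowhere dense ultrafilter.*

**(b)** *There is a complete, atomless, σ-centered Boolean algebra with no countable atomless regular subalgebra.*

P-points are nowhere dense, and Shelah [7] proved that consistently there are no nowhere dense ultrafilters. So (b) is independent of ZFC.

### Previous proofs

Comparisons with [3] refer to its arXiv version.

For (a)⇒(b), Błaszczyk and Shelah use the Čech–Stone compactification of an extremally disconnected topology on $\omega^{<\omega}$ (see [4]). They make two inductive constructions along the levels of the tree, linked by the Baire category theorem. In forcing terms, they show that Laver forcing with a nowhere dense ultrafilter adds no Cohen real. Guzmán, Nieto-de la Rosa and Ramos-García [6, §2], building on unpublished notes of Brendle, recently extended this to co-ideals using pure decision and a fusion argument. For related work see [2].

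For (b)⇒(a), the only proof I know is that of [3], which draws on Gitik and Shelah [5]. It first produces a name for a new real, and attaches to each centered set a tree, a branch and an ultrafilter. Different ultrafilters may share a branch, so it builds a second name and a second system of trees and branches to separate them. It then makes the tails of the branches disjoint. A Cohen real is obtained by concatenating finite words along a set of indices that depends on the generic filter.

### What is new

The contribution of this note is a simpler proof of each implication.

* For (a)⇒(b) we keep the algebra of [3], but describe it as the set of fixed points of an endomorphism. Completeness is then immediate, and a single union witnesses non-regularity. We avoid finitely many nowhere dense sets at a time, as in [6], but the choices are independent of one another. No recursion, fusion or Baire category argument is needed.

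* For (b)⇒(a) we keep the idea of concatenating words from [3]. We represent the algebra on $\omega$ and, for each $n$, partition $\omega\setminus\{n\}$ into members of the algebra. The point $n$ determines a piece of every partition except the $n$th, and on the $n$th it induces a nonprincipal ultrafilter. This observation replaces both names, both systems of trees and branches, the disjoint tails and the generic set of indices.

Besides elementary Boolean algebra, we use two classical facts:

1. The Stone space of a countable atomless Boolean algebra is homeomorphic to $2^\omega$.
2. The fixed points of a monotone self-map of a complete lattice form a complete lattice in the induced order (Knaster–Tarski [8]).

In an algebra of sets, $\bigvee$ denotes the supremum in the algebra, which may be larger than the union.

## 2. Proof of (a)⇒(b)

Let $U$ be a nowhere dense ultrafilter and let $T=\omega^{<\omega}$. For $s\in T$, copy $U$ to the immediate successors of $s$:
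$$U_s=\{b\subseteq T:\{k:s^\frown k\in b\}\in U\}.$$
Put
$$B=\{b\subseteq T:\ \text{for all } s\in T,\ \ s\in b\iff b\in U_s\}.$$

**$B$ is complete, σ-centered and atomless.** Each $U_s$ is an ultrafilter, so $b\mapsto\{s:b\in U_s\}$ is a Boolean endomorphism of $\mathcal P(T)$. Its set of fixed points is $B$. Hence $B$ is a subalgebra of $\mathcal P(T)$, and it is complete by the Knaster–Tarski theorem. It is σ-centered because $T$ is countable.

Every cone $\{s:s\supseteq t\}$ belongs to $B$: a node in the cone has all its immediate successors in the cone, and any other node has at most one there. A nonempty $b\in B$ contains two distinct immediate successors of some node, and the cone above one of them splits $b$. So $B$ is atomless.

**No countable atomless subalgebra $C\subseteq B$ is regular.** Map $T$ to the Stone space of $C$, which is a Cantor set, by
$$g(s)=\{c\in C:s\in c\}.$$
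Call $N\subseteq T$ *small* if $g[N]$ is nowhere dense. This means that every nonempty member of $C$ contains a nonempty member of $C$ disjoint from $N$. Singletons are small, and so are finite unions of small sets.

For each $s\in T$, the hypothesis on $U$, applied to $k\mapsto g(s^\frown k)$, gives a small set $N_s\in U_s$. Adding one point, we may assume $s\in N_s$.

Enumerate $T=\{s_n:n<\omega\}$ and $C\setminus\{\emptyset\}=\{c_n:n<\omega\}$. For each $n$ choose a nonempty $d_n\in C$ with
$$d_n\subseteq c_n\setminus(N_{s_0}\cup\dots\cup N_{s_n}).$$
Every nonempty member of $C$ contains some $d_n$, so $\sup_C\{d_n:n<\omega\}=T$.

Let $d=\bigcup_n d_n$. For $s=s_n$, the set $d$ agrees on $N_s$ with $d'=\bigcup_{i<n}d_i\in B$. Since $s\in N_s\in U_s$,
$$s\in d\iff s\in d'\iff d'\in U_s\iff d\in U_s.$$
Thus $d\in B$. But $s_0\notin d$, so $\sup_B\{d_n:n<\omega\}=d\neq T$. Hence $C$ is not regular. ∎

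## 3. Proof of (b)⇒(a)

Assume that there is no nowhere dense ultrafilter, and let $B$ be complete, atomless and σ-centered. We find a countable atomless regular subalgebra of $B$.

Cover $B\setminus\{0\}$ by distinct ultrafilters $x_0,x_1,\dots$ (infinitely many are needed, as $B$ is infinite). Identify each $b\in B$ with $\{n:b\in x_n\}$. Then $B$ is a subalgebra of $\mathcal P(\omega)$ that separates points.

### Step 1: partitions and ultrafilters

Since $B$ separates points, $\omega\setminus\{n\}$ is a countable union of members of $B$. Making them disjoint, write
$$\omega\setminus\{n\}=\bigsqcup_{k<\omega}a^n_k,\qquad a^n_k\in B,\tag{1}$$
where empty pieces are allowed. As $B$ is atomless, $\{n\}\notin B$, and so $\bigvee_k a^n_k=\omega$. Therefore $A\mapsto\bigvee_{k\in A}a^n_k$ is a homomorphism from $\mathcal P(\omega)$ to $B$, and
$$U_n=\Big\{A\subseteq\omega:\ n\in\bigvee_{k\in A}a^n_k\Big\}$$
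is an ultrafilter. It is nonprincipal because $n\notin a^n_k$ for all $k$. Every $q\in B$ equals $\bigvee_k(q\cap a^n_k)$, so
$$n\in q\in B\quad\Longrightarrow\quad\{k:q\cap a^n_k\ne\emptyset\}\in U_n.\tag{2}$$

By assumption there is $f_n\colon\omega\to2^\omega$ such that $f_n[A]$ is somewhere dense for every $A\in U_n$. Let $w^n_k$ be the nonempty binary word $f_n(k){\restriction}(k+1)$.

### Step 2: the subalgebra

For $m<\omega$, $\sigma\in\omega^m$ and $t\in2^{<\omega}$, put
$$a_\sigma=\bigcap_{i<m}a^i_{\sigma(i)},\qquad w_\sigma={w^0_{\sigma(0)}}^\frown\cdots{}^\frown w^{m-1}_{\sigma(m-1)},\qquad b_t=\bigvee\{a_\tau:\tau\in\omega^{<\omega},\ t\subseteq w_\tau\}.$$
Here $a_\emptyset=\omega$ and $w_\emptyset$ is the empty word. Then
$$b_\emptyset=\omega,\qquad b_t=b_{t^\frown0}\sqcup b_{t^\frown1}.\tag{3}$$
Indeed, both sets on the right are contained in $b_t$. They cover $b_t$ because $a_\sigma=\bigvee_k a_{\sigma^\frown k}$ and each $w_{\sigma^\frown k}$ properly extends $w_\sigma$. They are disjoint because, if $w_\sigma$ and $w_\tau$ are incomparable, then so are $\sigma$ and $\tau$, and hence $a_\sigma\cap a_\tau=\emptyset$.

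Let $C$ be the countable subalgebra generated by the $b_t$. By (3), each member of $C$ is, for all large $m$, a union of sets $b_t$ with $|t|=m$.

**Claim.** *For every nonempty $p\in B$ there is $s\in2^{<\omega}$ such that $p$ meets $b_t$ for all $t\supseteq s$.*

*Proof.* Pick $n\in p$. By (1), $n$ lies in a piece of the $i$th partition for every $i<n$. So $n\in a_\sigma$ for some $\sigma\in\omega^n$. By (2), applied to $q=p\cap a_\sigma$,
$$A=\{k:p\cap a_{\sigma^\frown k}\ne\emptyset\}\in U_n.$$
Hence the closure of $f_n[A]$ contains a basic open set $\{x\in2^\omega:u\subseteq x\}$. Let $s={w_\sigma}^\frown u$.

Any $t\supseteq s$ has the form ${w_\sigma}^\frown v$ with $v\supseteq u$. Infinitely many $k\in A$ satisfy $v\subseteq f_n(k)$; take one with $k\ge|v|$. Then $v\subseteq w^n_k$, so $t\subseteq w_{\sigma^\frown k}$. Thus $b_t$ contains $a_{\sigma^\frown k}$, which meets $p$. ∎

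### Step 3: $C$ is atomless and regular

Let $p\in B$ be nonempty, and take $s$ as in the Claim. Then $p$ meets both of the disjoint sets $b_{s^\frown0},b_{s^\frown1}\in C$, so $p$ is not an atom of $C$. Thus $C$ is atomless.

Now suppose $X\subseteq C$ and $\sup_C X=\omega$. With $p$ and $s$ as above, $b_s$ is a nonempty member of $C$, so it meets some $x\in X$. Write $x$ as a union of sets $b_t$ with $|t|\ge|s|$. One of these meets $b_s$, and for that one $t\supseteq s$ by (3). Hence $p$ meets $x$. As $p$ was arbitrary, $\sup_B X=\omega$.

This completes the proof of the Theorem. ∎

## 4. The forcing formulation

The same arguments give the forcing statements in [3, Theorems 2 and 3].

**Corollary.** *If there is no nowhere dense ultrafilter, then every atomless σ-centered forcing adds a Cohen real. If there is one, then some atomless σ-centered forcing has no Cohen real over the ground model in any of its generic extensions.*

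*Proof.* For the first assertion, apply Section 3 to the Boolean completion of the forcing. By (3), there is a name $\dot c$ for an element of $2^\omega$ with Boolean values $\|t\subseteq\dot c\|=b_t$. Given a dense $D\subseteq2^{<\omega}$, the Claim shows that every condition meets $b_t$ for some $t\in D$. So $\dot c$ is forced to be a Cohen real.

For the second, take $B$ from Section 2, and suppose that a nonempty $e\in B$ forces $\dot c$ to be a Cohen real. The sets $b_t=e\cap\|t\subseteq\dot c\|$ satisfy (3) in the relative algebra $B{\restriction}e$, with unit $e$. They also satisfy the Claim there: if it failed for $p$, then $\{t:p\cap b_t=\emptyset\}$ would be a dense set that $p$ forces $\dot c$ to avoid. By Step 3, they generate a countable atomless regular subalgebra $C$ of $B{\restriction}e$.

But the non-regularity argument of Section 2 applies with $e$ in place of $T$. For $s\in e$ we have $e\in U_s$, so $g(s^\frown k)$ is defined for $U$-almost all $k$, and we can choose $N_s\subseteq e$. The argument gives a proper subset $d=\bigcup_n d_n$ of $e$ such that $s\in d\iff d\in U_s$ for all $s\in e$. For $s\notin e$ both sides are false, since $e\notin U_s$. So $d\in B$, although $\sup_C\{d_n:n<\omega\}=e$. This contradicts the regularity of $C$. ∎
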